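\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\DR}{\overline{\mathrm{DR}}}

\begin{document}

\title{\bf All-loop relation between the RG functions of ${\cal N}=1$ SQED regularized by dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The NSVZ relation for ${\cal N}=1$ SQED fails in the $\DR$-scheme starting from three loops. We derive a relation that holds in this scheme in all orders. The anomalous dimension is the stationary point of an explicit one-dimensional integral in which the space-time dimension is set to $4-\beta(\alpha)/\alpha$. This gives the four-loop anomalous dimension, and its next-to-leading large-$N_f$ terms in all loops. It also sums the scheme-independent terms of both RG functions. We then construct all-loop boundary conditions for an NSVZ scheme in which $\gamma=1-\sqrt{1+2\alpha/\pi}$ and $\beta=(\alpha^2N_f/\pi)\sqrt{1+2\alpha/\pi}$ exactly. The derivation assumes the usual formal rules of dimensional reduction.
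\end{abstract}

\section{Introduction}

We consider ${\cal N}=1$ SQED with $N_f$ massless flavors of charges $\pm q_i$,
\begin{equation}\label{action}
S=\frac{1}{4e_0^2}\,\mathrm{Re}\int d^4x\,d^2\theta\,W^aW_a+\frac14\sum_{i=1}^{N_f}\int d^4x\,d^4\theta\,
\big(\phi_i^*e^{2q_iV}\phi_i+\tilde\phi_i^*e^{-2q_iV}\tilde\phi_i\big).
\end{equation}
Its RG functions are $\beta=d\alpha/d\ln\mu$ and $\gamma_i=d\ln Z_i/d\ln\mu$, taken at fixed bare coupling. Here $Z_i$ multiplies the kinetic term of the $i$-th flavor. For $q_i=1$ the NSVZ relation \cite{NSVZ} reads
\begin{equation}\label{NSVZ}
\beta(\alpha)=\frac{\alpha^2N_f}{\pi}\big(1-\gamma(\alpha)\big).
\end{equation}
It holds only in special schemes. With the higher derivative regularization such a scheme is known in all loops \cite{HD}.

With dimensional reduction \cite{Siegel} much less is known. The $\DR$ functions have been calculated to four loops for $\beta$ and three loops for $\gamma$ \cite{JJN}, and to first order in $1/N_f$ \cite{FJJ}. They violate Eq.~\eqref{NSVZ}, which has to be restored by a finite renormalization found order by order \cite{JJN}. Aleshin and collaborators \cite{AKS,Aleshin} related the three-loop integrals for the $N_f^2$ part of $\beta$ to those for $\gamma$. They also gave three-loop boundary conditions for an NSVZ scheme. Later, Shirokov and Stepanyantz \cite{SS} proved that there is a ``minimal'' NSVZ scheme which retains only the scheme-independent terms. They found its anomalous dimension to three loops and its $\beta$-function to four.

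Here we obtain an all-loop relation between $\beta$ and $\gamma$ in the $\DR$-scheme itself. It is stated in Section~2 and derived in Section~3. In Section~4 we use it to calculate the four-loop anomalous dimension. In Section~5 we find the RG functions of the minimal scheme in closed form, together with boundary conditions that give this scheme in all orders.

The relation is an extremization principle of the same type as $a$-maximization \cite{IW} and $F$-maximization \cite{Jafferis}. Giombi and Klebanov \cite{GK} proposed such a principle in continuous dimension for theories without gauge fields, and the function $\ell$ below is theirs up to normalization. Localization formulas for gauge theories were continued in the dimension in \cite{Minahan}. We assume none of these statements, and derive the relation from supergraphs in flat superspace.

We do assume the usual rules of dimensional reduction. The spinor algebra is four-dimensional, the coordinates span a subspace of dimension $d=4-\varepsilon$, and the remaining directions carry the $\varepsilon$-scalars. These rules become ambiguous in sufficiently high orders \cite{Siegel2}, as does the $\DR$-scheme defined by them. We do not resolve this ambiguity or determine the order at which it could affect our argument. ``All orders'' always means all orders under these rules.

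\section{All-loop relation between the RG functions}

Define
\begin{equation}\label{f}
f(w)=\frac{\Gamma(\nu+w)\,\Gamma(\nu+1-w)\,\sin\pi w}{\Gamma(2\nu+1)\,\sin\pi\nu},\qquad
\ell(w)=\int_0^w dw'\,f(w'),
\end{equation}
and
\begin{equation}\label{Z}
{\cal Z}(\gamma_1,\dots,\gamma_{N_f};\nu)=\int dt\,\exp\sum_{j=1}^{N_f}
\Big[\ell\Big(\frac{\gamma_j}{2}+iq_jt\Big)+\ell\Big(\frac{\gamma_j}{2}-iq_jt\Big)\Big].
\end{equation}
The integral stands for its saddle-point expansion around $t=0$. Our main result is that {\em the $\DR$ functions satisfy, in all orders,}
\begin{equation}\label{main}
\frac{\partial{\cal Z}}{\partial\gamma_i}=0\qquad\mbox{at}\qquad
\gamma_j=\gamma_j(\alpha),\quad \nu=1-\frac{\beta(\alpha)}{2\alpha}.
\end{equation}

To see what this equation determines, write $\nu=1-\varepsilon/2$ and
\begin{equation}\label{fexp}
f(w)=\kappa\,w\Big(1-\frac{w}{\nu}\Big)\exp\sum_{k\ge1}\frac{w^{2k}}{k}\big(\zeta(2k,\nu)-\zeta_{2k}\big),\qquad
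\kappa=\frac{\Gamma(\nu)^3\,\Gamma(1-\nu)}{2\,\Gamma(2\nu)}.
\end{equation}
Here $\zeta(k,\nu)$ is the Hurwitz function, $\zeta_k=\zeta(k,1)$, and $\kappa=1/\varepsilon+O(1)$. To leading order the variance of $t$ is
\begin{equation}\label{u}
u=\frac{1}{2T\kappa},\qquad T=\sum_jq_j^2 .
\end{equation}
Thus Eq.~\eqref{main} has the form $\gamma_i=-q_i^2\varepsilon/T+\dots$, where the omitted terms are at least quadratic in $\varepsilon$ and the $\gamma_j$. It has a unique power series solution vanishing at $\varepsilon=0$. Since $\varepsilon=\beta/\alpha$, the $L$-loop $\beta$-function determines the $L$-loop anomalous dimensions, and conversely.

\section{Structure of the supergraphs in all orders}

We first identify the $\gamma_i$ with critical exponents in $d$ dimensions. We then split the critical gauge propagator into three parts. One is pure gauge, one gives vanishing vacuum supergraphs, and the last produces the integral \eqref{Z}.

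\paragraph{Notation.}
We pass to Euclidean space, replace $2V$ by $V$, and put $\nu=d/2-1$. Choose a unit vector among the $\varepsilon$-scalar directions, and a spinor basis in which its $\sigma$-matrix is the unit matrix. The $2\times2$ matrices $\sigma_m$ with a $d$-dimensional index are then traceless and obey $\{\sigma_m,\sigma_n\}=-2\delta_{mn}$. We regard $\theta$ as a row and $\bar\theta$ as a column, and set
\begin{equation}
\xi_m=\theta\sigma_m\bar\theta,\quad \eta=\theta\bar\theta,\quad y=x+\xi,\quad \bar y=x-\xi,\quad \hat y=y_m\sigma_m .
\end{equation}
For any two anticommuting rows, $(\theta\sigma_m\bar\theta)(\rho\bar\theta)=-(\theta\bar\theta)(\rho\sigma_m\bar\theta)$. It follows that
\begin{equation}\label{Fierz}
\eta\,\xi_m=0,\qquad \xi_m\xi_n=\delta_{mn}\eta^2,\qquad
\xi_n\,(\rho\sigma_n\sigma_m\bar\theta)=(d-2)\,\xi_m\,(\rho\bar\theta).
\end{equation}
The measure $dz=d^dx\,d^4\theta$ is normalized by $\int d^4\theta\,\eta^2=-1/2$, so that $\int dz\,\phi^*\phi$ is the canonical kinetic term. The free propagator $\langle\phi(z_1)\phi^*(z_2)\rangle$ is proportional to $A^{-\nu}$, where
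\begin{equation}
A=x_{1\bar2}^2,\qquad B=x_{2\bar1}^2,\qquad x_{1\bar2}=y_1-\bar y_2-2\theta_1\sigma\bar\theta_2 .
\end{equation}
The function $A$ is chiral in $z_1$ and antichiral in $z_2$, and the reverse holds for $B$. Let $\xi_{12}$ and $\eta_{12}$ be built from $\theta_1-\theta_2$ and $\bar\theta_1-\bar\theta_2$. Then $A,B=(X\pm\xi_{12})^2$ with $X=x_{12}-\theta_1\sigma\bar\theta_2+\theta_2\sigma\bar\theta_1$. Hence, for any $\Delta$,
\begin{equation}\label{AB}
(A^\Delta-B^\Delta)^2=16\Delta^2\,\eta_{12}^2\,|x_{12}|^{4\Delta-2}.
\end{equation}

\paragraph{Reduction to the critical theory.}
In $d$ dimensions the coupling runs as $d\alpha/d\ln\mu=\beta(\alpha)-\varepsilon\alpha$, and the $\DR$ functions do not depend on $\varepsilon$. Therefore any small $\alpha$ is the infrared fixed point for $\varepsilon=\beta(\alpha)/\alpha$. At this point the operator $\tilde\phi_i\phi_i$ has dimension $d-2+\gamma_i^*$ with $\gamma_i^*=\gamma_i(\alpha)$. It is thus enough to prove that the critical exponents $\gamma_i^*(d)$ extremize ${\cal Z}$ at $\nu=d/2-1$.

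We use the standard large-$N$ description of the fixed point \cite{largeN}. If every flavor is repeated $N$ times, each coefficient of the $\varepsilon$-expansion of $\gamma_i^*$ is a polynomial in $1/N$. So nothing is lost by working to all orders in $1/N$ at a fixed irrational $d$ between 3 and 4.

Summing the one-loop bubbles gives, up to gauge terms,
\begin{equation}
\langle V(z_1)V(z_2)\rangle=-4\eta_{12}^2\int\frac{d^dp}{(2\pi)^d}\,\frac{e^{ipx_{12}}}{p^2\,\big(e_0^{-2}+2T\,b(p)\big)},
\end{equation}
where
\begin{equation}
b(p)=\int\frac{d^dk}{(2\pi)^d}\frac{1}{k^2(k+p)^2}
=\frac{\Gamma(1-\nu)\Gamma(\nu)^2}{(4\pi)^{d/2}\,\Gamma(2\nu)}\,p^{-\varepsilon}.
\end{equation}
The term $e_0^{-2}$ acts only as an ultraviolet cutoff. Without it the propagator is
\begin{equation}\label{P}
P=-8u\,\frac{\eta_{12}^2}{x_{12}^2},
\end{equation}
with $u$ given by Eq.~\eqref{u}. The critical theory consists of the supergraphs with this propagator and no one-loop bubble insertions. We treat $u$ as a parameter counting the gauge lines, and give it the value \eqref{u} at the end.

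A subgraph with $2k$ external matter legs and any number of gauge legs has degree of divergence $(d-2)(1-k)$. This is negative for $k\ge2$ and irrational for $k=0$, so logarithmic divergences occur only for $k=1$. By gauge invariance they are removed by factors $Z_i(u)$ in front of the matter kinetic terms. The same factors suffice if these terms are multiplied by external superfields.

In particular $u$ is not renormalized, so the anomalous dimensions do not depend on the choice of cutoff. As in \cite{largeN}, we may use the regularization $P\to P\,(\mu|x_{12}|)^{4\Delta}$ with minimal subtraction of the poles in $\Delta$. The bare parameter is $u\mu^{4\Delta}$, and therefore
\begin{equation}\label{gammaZ}
\gamma_i^*=-4\Delta\,u\frac{\partial}{\partial u}\ln Z_i(u).
\end{equation}
The left-hand side is finite, so $\ln Z_i$ has only a simple pole. From now on $\mu=1$.

\paragraph{Four supersymmetries.}
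Consider the transformations with a constant anticommuting row $\rho$,
\begin{equation}\label{susy}
\delta y=0,\qquad \delta\theta=\rho(1-\hat y),\qquad \delta\bar\theta=2(d-2)(\rho\bar\theta)\,\bar\theta .
\end{equation}
The last identity in Eq.~\eqref{Fierz} gives
\begin{equation}
\delta\bar y_m=-2\rho(1-\hat{\bar y})\sigma_m\bar\theta,\qquad
\delta(x_{1\bar2})_m=2\rho\,\hat x_{1\bar2}\,\sigma_m\bar\theta_2 .
\end{equation}
So both chirality and antichirality are preserved. Computing the Berezinian in the coordinates $(y,\theta,\bar\theta)$, we find
\begin{equation}\label{cov}
\delta\ln A=-4\rho\bar\theta_2,\qquad \delta\ln B=-4\rho\bar\theta_1,\qquad
\delta(dz)=-2(d-2)(\rho\bar\theta)\,dz .
\end{equation}
Next we introduce the superfield
\begin{equation}\label{U}
U=1+y\cdot\bar y-2\eta+2(d-1)\eta^2=1+x^2-2\eta+(d-2)\eta^2 .
\end{equation}
Its terms vary as
\begin{align}
\delta(y\cdot\bar y)&=-2\rho\hat y\bar\theta-(\rho\bar\theta)\big(2y^2+4(d-2)\,y\cdot\xi\big),\nonumber\\
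\delta\eta&=-\rho\hat y\bar\theta+(\rho\bar\theta)\big(1+2(d-2)\eta\big),\\
\delta\eta^2&=2(\rho\bar\theta)(\eta+y\cdot\xi),\nonumber
\end{align}
which adds up to $\delta\ln U=-2\rho\bar\theta$. Thus $\ln U$ changes by an antichiral superfield, while
\begin{equation}\label{inv}
dz\,U^{2-d}\qquad\mbox{and}\qquad s=\frac{AB}{U_1^2U_2^2}
\end{equation}
are invariant. Here $U_k=U(z_k)$.

Let $\epsilon$ be the antisymmetric $2\times2$ symbol. The substitution $\theta\to\bar\theta^T\epsilon$, $\bar\theta\to\epsilon\theta^T$ preserves $\eta$ and $U$, and exchanges $y\leftrightarrow\bar y$ and $A\leftrightarrow B$. It turns Eq.~\eqref{susy} into two more transformations, with $\delta\bar\theta=(1+\hat{\bar y})\bar\rho$ and the same invariants.

A scalar superfield invariant under all four transformations is constant. Indeed, at $\theta=\bar\theta=0$ their commutator shifts $x_m$ by a multiple of $\rho(1-\hat x)\sigma_m(1+\hat x)\bar\rho$, and $\det(1\pm\hat x)=1+x^2\ne0$. The lowest component is therefore constant. The same matrices govern the shifts of $\theta$ and $\bar\theta$, so the lowest component determines all the others. Consequently, {\em every invariant density is a multiple of $U^{2-d}$.}

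Expanding Eq.~\eqref{U} in $\eta$, we obtain
\begin{align}
\int dz\,U^{-p}&=\int d^dx\,\Big[\frac{p\,\nu}{(1+x^2)^{p+1}}-\frac{p(p+1)}{(1+x^2)^{p+2}}\Big]\nonumber\\
&=\pi^{d/2}(2\nu-p)\frac{\Gamma(p-\nu)}{\Gamma(p)} .
\end{align}
The value and the derivative at $p=2\nu=d-2$ give
\begin{equation}\label{vol}
\int dz\,U^{2-d}=0,\qquad \int dz\,U^{2-d}\ln U=\pi^{d/2}\,\frac{\Gamma(\nu)}{\Gamma(2\nu)} .
\end{equation}

\paragraph{The matter loop.}
Let $W[V]$ be the logarithm of the partition function of one chiral superfield with the action $\int dz\,J$, where $J=\phi^*e^V\phi$. We normalize it by $W[0]=0$. For irrational $d$ it has no poles and hence no anomalies. It is invariant under the gauge transformations $V\to V+\Lambda+\bar\Lambda$.

It is also invariant under the four supersymmetries, with $V$ treated as a scalar. By Eq.~\eqref{cov}, the variations of the propagators $A^{-\nu}$ around a closed loop cancel those of the measures.

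We claim that
\begin{equation}\label{Wl}
W[2w\ln U]=\ell(w).
\end{equation}
The background $V=2w\ln U$ is invariant up to a gauge transformation. Therefore $\langle J\rangle$ is an invariant density, $\langle J\rangle=g(w)\,(2/U)^{d-2}$. To find $g$ we go to the Wess--Zumino gauge, using
\begin{equation}
\ln U-\tfrac12\ln\big[(1+y^2)(1+\bar y^2)\big]=-\Omega\,\eta-\Omega^2\eta^2,\qquad \Omega=\frac{2}{1+x^2}.
\end{equation}
The scalar component then has the Lagrangian $|\partial\varphi|^2+w(1-w)\Omega^2|\varphi|^2$. A Weyl rescaling turns it into a field on the unit sphere with squared mass $(\nu+w)(\nu+1-w)$, including the curvature term. The propagator at geodesic distance $\vartheta$ is
\begin{equation}
\frac{\Gamma(\nu+w)\Gamma(\nu+1-w)}{(4\pi)^{d/2}\,\Gamma(d/2)}\;
{}_2F_1\Big(\nu+w,\nu+1-w;\frac d2;\cos^2\frac{\vartheta}{2}\Big).
\end{equation}
Its value at $\vartheta=0$, continued in $d$, is
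\begin{equation}
g(w)=\frac{\Gamma(-\nu)}{(4\pi)^{d/2}}\,\frac{\Gamma(\nu+w)\Gamma(\nu+1-w)}{\Gamma(w)\Gamma(1-w)} .
\end{equation}
Now Eq.~\eqref{vol} gives $dW/dw=-2\int dz\,\langle J\rangle\ln U=f(w)$, which proves Eq.~\eqref{Wl}.

\paragraph{Splitting the gauge propagator.}
Put $\omega_k=U_k^{-2\Delta}$ and consider a second regularization of $P$,
\begin{align}\label{PD}
P_\Delta={}&-\frac{u}{8\Delta^2}(\omega_1+\omega_2)^2(A^\Delta-B^\Delta)^2\nonumber\\
&-\frac{u}{8\Delta^2}(\omega_1-\omega_2)^2(A^\Delta+B^\Delta)^2+2u\ln^2\frac{U_1}{U_2}.
\end{align}
By Eq.~\eqref{AB}, the first line equals $\frac14(\omega_1+\omega_2)^2P\,|x_{12}|^{4\Delta}$. The two terms in the second line cancel as $\Delta\to0$, so $P_\Delta\to P$. Expanding the squares gives
\begin{align}\label{split}
P_\Delta={}&\frac{u}{\Delta^2}\,s^\Delta-4u\ln U_1\ln U_2\nonumber\\
&-\frac{u}{4\Delta^2}(\omega_1^2+\omega_2^2)(A^{2\Delta}+B^{2\Delta})+2u\,(\ln^2U_1+\ln^2U_2).
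\end{align}
Every term in the second line is chiral or antichiral in one of the two points. Such a term drops out when both ends of the line are attached to gauge-invariant functionals. (A similar comparison of propagators up to gauge terms was used for the circular Wilson loop in \cite{DG}.)

Multiply the kinetic term of the $i$-th flavor by $e^{H_i}$, with external superfields $H_i$. The sum ${\cal W}$ of the connected vacuum supergraphs is given by
\begin{equation}\label{calW}
e^{{\cal W}[H]}=\Big\langle\exp\Big(\sum_j\big(W[H_j+q_jV]+W[H_j-q_jV]\big)-2T\,W_2[V]\Big)\Big\rangle .
\end{equation}
The average is Gaussian with the propagator $P_\Delta$. The functional $W_2$ is the quadratic part of $W$, and subtracting it removes the bubbles. We take $H_j=\gamma_j\ln U$, where the $\gamma_j$ are for now arbitrary expansion parameters.

Large distances cause no difficulty. Send a group of points to infinity, with $x\sim R$ and $\theta,\bar\theta\sim R^{1/2}$. By dimension counting, this region is suppressed by $R^{-\nu}$ for each matter line joining the group to the rest of the graph. In particular, dropping the gauge terms produces no surface terms.

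If there is no such matter line, the group consists of whole loops. For a distant $z_2$, the functions $A$, $B$ and $U_2^2$ tend to $\bar y_2^2$, $y_2^2$ and $y_2^2\bar y_2^2$, with relative corrections $O(R^{-1/2})$. The leading part of the first line of Eq.~\eqref{split} is then pure gauge at its distant end, and the region is again suppressed by a power of $R$. Logarithms and factors $R^{O(\Delta)}$ do not change these estimates for small $\Delta$.

We can now sum all the supergraphs. The term $-4u\ln U_1\ln U_2$ in Eq.~\eqref{split} is reproduced by the shift $V\to V+2it\ln U$, where $t$ is a single Gaussian variable with $\langle t^2\rangle=u$. At fixed $t$ all backgrounds are multiples of $\ln U$. The vertices, which are functional derivatives of $W$ and $W_2$ on these backgrounds, are therefore invariant densities. The remaining lines $s^\Delta$ are invariant scalars.

Take any connected graph with at least one line $s^\Delta$, and integrate over all its points but one. The result is an invariant density, hence a multiple of $U^{2-d}$. The last integration then gives zero by Eq.~\eqref{vol}.

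Only the average over $t$ survives. By Eq.~\eqref{Wl}, the loops give the exponent of Eq.~\eqref{Z}. Also $-2TW_2[2it\ln U]=T\kappa t^2=t^2/2u$, which cancels the Gaussian weight of $t$. Thus, independently of $\Delta$,
\begin{equation}\label{loc}
e^{{\cal W}[\gamma\ln U]}=\frac{{\cal Z}}{\sqrt{2\pi u}} .
\end{equation}
The one-point function $\langle J_i\rangle=-\delta{\cal W}/\delta H_i$ is also an invariant density. Its coefficient follows from Eqs.~\eqref{vol} and \eqref{loc}:
\begin{equation}\label{J}
\langle J_i\rangle=-\frac{\Gamma(2\nu)}{\pi^{d/2}\,\Gamma(\nu)}\,\frac{\partial\ln{\cal Z}}{\partial\gamma_i}\;U^{2-d}.
\end{equation}

\paragraph{Removing the regularization.}
It remains to show that the left-hand side of Eq.~\eqref{J} vanishes at $\gamma_j=\gamma_j^*$. For this we return to the form \eqref{PD}.

Only logarithmically divergent subgraphs produce poles. In the overall divergence of such a subgraph, any smooth factor may be replaced by its value at coincident points. The second line of Eq.~\eqref{PD} contains smooth factors that vanish at $z_1=z_2$, so it needs no counterterms. In the first line the factor $\frac14(\omega_1+\omega_2)^2$ becomes $U^{-4\Delta}$. As usual for couplings promoted to superfields \cite{AGLR}, the counterterms are therefore the old ones evaluated at the local coupling $uU^{-4\Delta}$. By Eq.~\eqref{gammaZ},
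\begin{equation}\label{ct}
\ln Z_j(uU^{-4\Delta})=\ln Z_j(u)+\gamma_j^*\ln U+O(\Delta).
\end{equation}

With these counterterms the supergraphs are regular at $\Delta=0$. In this limit $\omega_k\to1$ and the second line of Eq.~\eqref{PD} disappears. Hence $\langle J_i\rangle$ tends to its renormalized value in the translation-invariant massless theory. This value is zero, because $J_i$ has positive dimension $d-2$ and the integrals have no scale.

On the other hand, including the counterterms means setting $H_j$ equal to the expression \eqref{ct}. The constant $\ln Z_j(u)$ is a gauge transformation of $W$ and drops out of Eq.~\eqref{calW}. The $O(\Delta)$ term is a vanishing source for a renormalized operator, so it does not affect the limit. We may therefore use Eq.~\eqref{J} with $\gamma_j=\gamma_j^*$. Its right-hand side does not depend on $\Delta$, and so it must vanish. This completes the derivation of Eq.~\eqref{main}.

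\section{The anomalous dimension in the four-loop order}

Let $q_i=1$ and $\varepsilon=\beta/\alpha$. Put $\gamma=2\nu\chi$ and
\begin{gather}
v=\frac{1}{2N_f\kappa\nu^2}=\frac{\varepsilon(1-\varepsilon)}{2N_f\nu^2}\Big(1+\frac{\zeta_3}{4}\varepsilon^3+O(\varepsilon^4)\Big),\\
h(\chi)=\frac{f(\nu\chi)}{\kappa\nu}=\chi(1-\chi)(1+E_1\chi^2+E_2\chi^4+\dots).
\end{gather}
According to Eq.~\eqref{fexp}, all $E_k$ are $O(\varepsilon)$, with $E_2=\zeta_5\varepsilon+O(\varepsilon^2)$ and
\begin{equation}
E_1=\nu^2\big(\zeta(2,\nu)-\zeta_2\big)=\zeta_3\varepsilon+\Big(\frac34\zeta_4-\zeta_3\Big)\varepsilon^2+O(\varepsilon^3).
\end{equation}
Up to a constant, the saddle-point expansion of Eq.~\eqref{Z} is
\begin{equation}\label{lnZ}
\ln{\cal Z}=\frac1v\int_0^\chi d\chi'\,h(\chi')-\frac12\ln h'+\frac{v\,h'''}{8h'^2}-\frac{v^2h^{(5)}}{48h'^3}+O(v^2\varepsilon^2,v^3\varepsilon).
\end{equation}
Since $\chi$ and $v$ are $O(\varepsilon)$, the stationarity condition becomes
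\begin{equation}
\chi-\chi^2+\frac{v}{1-2\chi}=E_1\big(3v\chi+3v\chi^2+6v^2\chi-\chi^3\big)-15E_2v^2\chi+O(\varepsilon^5).
\end{equation}
Its solution is
\begin{equation}\label{chi}
\chi=-v+3(1-E_1)v^2-(16-19E_1-15E_2)v^3+105v^4+O(\varepsilon^5),
\end{equation}
or, equivalently,
\begin{align}\label{geps}
\gamma={}&-\frac{\varepsilon}{N_f}+\varepsilon^2\Big(\frac{1}{2N_f}+\frac{3}{2N_f^2}\Big)
+\varepsilon^3\Big(\frac{1}{4N_f}-\frac{3+6\zeta_3}{4N_f^2}-\frac{4}{N_f^3}\Big)\nonumber\\
&+\varepsilon^4\Big(\frac{1-2\zeta_3}{8N_f}-\frac{6-18\zeta_3+9\zeta_4}{8N_f^2}
+\frac{8+19\zeta_3+15\zeta_5}{4N_f^3}+\frac{105}{8N_f^4}\Big)+O(\varepsilon^5).
\end{align}
With $a=\alpha/\pi$, the four-loop $\DR$ result of \cite{JJN} (see Eq.~(40) of \cite{SS}) is
\begin{align}\label{beta4}
\frac{\beta}{\alpha N_f}={}&a+a^2-\Big(\frac12+\frac34N_f\Big)a^3\nonumber\\
&+\Big[\frac12+\Big(\frac32\zeta_3-\frac56\Big)N_f+\frac{N_f^2}{12}\Big]a^4+O(a^5).
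\end{align}
Substituting it into Eq.~\eqref{geps}, we obtain
\begin{align}\label{gamma4}
\gamma={}&-a+\frac{1+N_f}{2}\,a^2+\Big[-\frac12+\Big(1-\frac32\zeta_3\Big)N_f+\frac{N_f^2}{4}\Big]a^3\nonumber\\
&+\Big[\frac58-\Big(\frac53+\frac54\zeta_3-\frac{15}{4}\zeta_5\Big)N_f
-\Big(\frac56-\frac94\zeta_3+\frac98\zeta_4\Big)N_f^2\nonumber\\
&\qquad+\Big(\frac18-\frac14\zeta_3\Big)N_f^3\Big]a^4+O(a^5).
\end{align}
The first line coincides term by term with the direct three-loop calculation \cite{JJN} (Eq.~(33) of \cite{SS}), which was not used as an input.

We know of no direct calculation of the complete four-loop coefficient. Its $N_f^3$ term agrees with \cite{FJJ}. Its $\zeta_4$ term obeys the general relation of \cite{BC}, which here requires the four-loop coefficient of $\zeta_4$ to be $3N_f/4$ times the three-loop coefficient of $\zeta_3$.

The first two terms of Eq.~\eqref{chi} are exact in $\varepsilon$, as one sees by expanding the derivative of Eq.~\eqref{lnZ} in $v$ alone. Therefore
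\begin{equation}\label{gN}
\gamma=\frac{c_1(\varepsilon)}{N_f}+\frac{c_2(\varepsilon)}{N_f^2}+O(N_f^{-3}),\qquad
c_1=-\frac{1}{\kappa\nu},\qquad c_2=\frac{3(1-E_1)}{2\nu}\,c_1^2 .
\end{equation}
Explicitly,
\begin{equation}
c_1(\varepsilon)=-\varepsilon\,G(\varepsilon/2),\qquad
G(x)=\frac{\Gamma(2-2x)}{\Gamma(2-x)\Gamma(1-x)^2\Gamma(1+x)},
\end{equation}
which reproduces the all-loop bubble sum of \cite{FJJ}. At fixed $\lambda=N_fa$, the same paper gives
\begin{equation}
\frac{\beta}{\alpha}=\lambda+\frac{b_1(\lambda)}{N_f}+O(N_f^{-2}),\qquad
b_1(\lambda)=\lambda\int_0^\lambda dx\,(1-x)\,G(x/2).
\end{equation}
Inserting this into Eq.~\eqref{gN} yields the next order of the anomalous dimension in all loops:
\begin{equation}
\gamma=\frac{c_1(\lambda)}{N_f}+\frac{c_2(\lambda)+c_1'(\lambda)\,b_1(\lambda)}{N_f^2}+O(N_f^{-3}).
\end{equation}

\section{The NSVZ scheme in all orders}

The terms of $\gamma$ without matter loops and the terms of $\beta$ with one matter loop are scheme independent \cite{KS}. We first sum them.

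Return to arbitrary charges and repeat each flavor $N$ times. After division by $\kappa{\cal Z}$, Eq.~\eqref{main} is an identity between power series in $\alpha$ whose coefficients are polynomial in $N$. We may therefore let $N\to0$ at fixed $\alpha$. Then $\varepsilon=\beta/\alpha\to0$ with $N/\varepsilon$ fixed, and $\ell(w)$ reduces to $(w^2/2-w^3/3)/\varepsilon$. The integral \eqref{Z} becomes Gaussian, and the stationarity condition is
\begin{equation}\label{quenched}
(1-\gamma_i)^2-1=4q_i^2\langle t^2\rangle=\frac{2q_i^2\,\beta/\alpha}{\sum_jq_j^2(1-\gamma_j)} .
\end{equation}

Without matter loops, the left-hand side is $F(q_i^2a)$, with the same power series $F$ for all flavors. By Eq.~\eqref{quenched}, $F(q_i^2a)/q_i^2$ does not depend on $i$. Taking two flavors with $q_1^2\ne q_2^2$, we conclude that $F$ is linear. The one-loop $\beta$-function fixes $F(a)=2a$, and Eq.~\eqref{quenched} then gives $\beta/\alpha=a\sum_jq_j^2(1-\gamma_j)$.

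For $q_i=1$ the scheme-independent parts of the RG functions are thus
\begin{equation}\label{exact}
\gamma_0(\alpha)=1-\sqrt{1+\frac{2\alpha}{\pi}},\qquad
\beta_0(\alpha)=\frac{\alpha^2N_f}{\pi}\sqrt{1+\frac{2\alpha}{\pi}} .
\end{equation}
They satisfy the NSVZ relation, which we have now obtained for these terms within dimensional reduction.

A square root of this form appears in Kutasov's version of $a$-maximization, with a Lagrange multiplier in place of the coupling. Its scheme-independent terms were compared with perturbation theory through three loops \cite{Kutasov}. Eq.~\eqref{exact} shows that, without matter loops, the multiplier is exactly proportional to $\alpha$.

We now turn to the boundary conditions. As in \cite{AKS,Aleshin}, we regard $\alpha_0$ and $Z$ as functions of the renormalized coupling, of the regulator $\varepsilon$, and of $x=\ln\bar\Lambda/\mu$. Here $\bar\Lambda$ is the scale that makes $\alpha_0$ dimensionless, with the usual $\DR$ factor included. The formal limit $\varepsilon\to\infty$ discards the poles. The $\DR$-scheme corresponds to $\alpha_0\to\alpha$ and $Z\to1$ at $x=0$.

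Define $\alpha'(\alpha)$ by
\begin{equation}\label{alpha1}
\frac{1}{\alpha'}=\frac1\alpha-\int_0^\alpha d\bar\alpha\,
\Big[\frac{N_f\big(1-\gamma(\bar\alpha)\big)}{\pi\beta(\bar\alpha)}-\frac{1}{\bar\alpha^2}\Big],
\end{equation}
where $\gamma$ is the function of $\beta/\alpha$ given by Eq.~\eqref{main}. The integrand is a power series whose coefficients are polynomial in $N_f$. By Eq.~\eqref{exact} they vanish at $N_f=0$, as they must for an admissible charge renormalization. Differentiation gives $d(1/\alpha')/d\ln\mu=-N_f(1-\gamma)/\pi$. Hence the conditions
\begin{equation}\label{bc1}
\lim_{\varepsilon\to\infty}\alpha_0(\alpha',\varepsilon,x=0)=\alpha(\alpha'),\qquad
\lim_{\varepsilon\to\infty}Z'(\alpha',\varepsilon,x=0)=1
\end{equation}
define an NSVZ scheme in all orders. The expansion
\begin{equation}
a=a'-\frac{N_f}{4}a'^3+N_f\Big(\frac{5}{24}+\frac{N_f}{6}\Big)a'^4+O(a'^5)
\end{equation}
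begins with the three-loop condition of \cite{AKS,Aleshin}.

One more finite renormalization leads to RG functions that are known completely. Define $\alpha''(\alpha)$ and $r(\alpha)$ by
\begin{equation}\label{alpha2}
\int_\alpha^{\alpha''}\frac{d\bar\alpha}{\beta_0(\bar\alpha)}
=\int_0^\alpha d\bar\alpha\,\Big(\frac{1}{\beta(\bar\alpha)}-\frac{1}{\beta_0(\bar\alpha)}\Big),\qquad
\ln r=\frac{\pi}{N_f}\Big(\frac{1}{\alpha''}-\frac{1}{\alpha'}\Big),
\end{equation}
and impose
\begin{equation}\label{bc2}
\lim_{\varepsilon\to\infty}\alpha_0(\alpha'',\varepsilon,x=0)=\alpha(\alpha''),\qquad
\lim_{\varepsilon\to\infty}Z''(\alpha'',\varepsilon,x=0)=r .
\end{equation}
Since $\beta-\beta_0=O(N_f^2\alpha^4)$, we have $\alpha''-\alpha=O(N_f\alpha^3)$, and no negative powers of $N_f$ appear. In the lowest orders
\begin{align}
a&=a''-\frac{3N_f}{4}a''^3-N_f\Big(\frac{5}{12}-\frac34\zeta_3-\frac{N_f}{24}\Big)a''^4+O(a''^5),\nonumber\\
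\ln r&=-\frac{a''}{2}-\Big(\frac58-\frac34\zeta_3+\frac{N_f}{8}\Big)a''^2+O(a''^3).
\end{align}
Differentiating Eq.~\eqref{alpha2}, we find
\begin{equation}
\frac{d\alpha''}{d\ln\mu}=\beta_0(\alpha''),\qquad
\frac{d\ln Z''}{d\ln\mu}=\gamma+\frac{d\ln r}{d\ln\mu}=\gamma_0(\alpha'').
\end{equation}
Thus the conditions \eqref{bc2} give the minimal scheme of \cite{SS}, and the expressions \eqref{exact} are its complete RG functions for every $N_f$.

Eq.~\eqref{main} does not determine the $\DR$ $\beta$-function itself, whose scheme-dependent terms still have to be calculated loop by loop. This single series fixes the $\DR$ anomalous dimension and both sets of boundary conditions in all orders.

\end{document}
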